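# Word maps on disconnected semisimple groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $w\ne1$ be an element of the free group $F$ on $x_1,\dots,x_d$. Borel [Bo] proved that the word map $w:G^d\to G$ is dominant for every connected semisimple algebraic group $G$. This paper treats the same question for a complex linear algebraic group $G$ whose identity component $G^0$ is semisimple. If $D_1,\dots,D_d$ are connected components of $G$, then $w$ maps $D_1\times\dots\times D_d$ into a single component. We say that $w$ is *dominant on $G$* if each of these maps is dominant.

Borel's theorem fails in this generality: the square of an element of $O_{2n}$ of determinant $-1$ always has the eigenvalue $1$. The problem is to decide whether proper powers account for all such failures. We show that they do once the rank is large.

*A word of length $\ell$ which is not a proper power is dominant on $G$ whenever all simple factors of $G^0$ have rank at least $50\ell^4$* (see 4.1).

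There is no condition on the finite group $G/G^0$, which may permute the simple factors and induce outer automorphisms on them. For a proper power the conclusion fails in every rank (see 1.5). For orthogonal groups we remove the dependence on $w$.

*Every word which is not a proper power is dominant on $O_{2n}$ for $n\ge8$* (see 5.1).

In §6 we give a class of words which are dominant in all ranks. We also deduce that word measures on the corresponding compact groups are absolutely continuous, and we extend the theorem of Deligne and Sullivan [DS] on free groups acting on spheres to orientation reversing generators. For arbitrary words on groups of small rank, for example $SL_2\wr\mathbf Z/2$, the problem remains open; we know of no counterexample.

It was known that a word $\ne1$ cannot be identically $1$ on a product of components when $G^0\ne1$; see the work on coset identities and probabilistic identities in [BG], [LS]. Fibres of word maps twisted by automorphisms of finite simple groups are estimated in [Bs]. For words with constants on connected groups see [GKP1], [AS], and for a survey see [GKP2]. We know of no earlier dominance theorem for general words on arbitrary components. Borel's argument uses an anisotropic form coming from a division algebra, and it does not distinguish powers from other words. We show instead that the Cartan subalgebras attached to the cyclic permutations of $w$ can be made linearly independent.

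## Contents

1. Preliminaries on word maps.
2. Binary forms.
3. Independent Cartan subalgebras.
4. Groups of large rank.
5. Orthogonal groups.
6. Complements.

## 1. Preliminaries on word maps

**1.1.** Algebraic groups are linear and defined over $\mathbf C$. Unless otherwise stated, $G^0$ is semisimple and $\mathfrak g=\operatorname{Lie}G$.

The image of a product of components under $w$ is stable under conjugation by $G^0$. Hence dominance is unaffected if $w$ is replaced by a conjugate. We assume that
$$w=y_1y_2\cdots y_\ell,\qquad y_j=x_{i(j)}^{\epsilon_j},\quad \epsilon_j=\pm1,$$
is cyclically reduced. The case $\ell=1$ being trivial, we assume that $\ell\ge2$. *Except in 1.5, $w$ is not a proper power.*

Let $q_k=y_1\cdots y_k$ for $0\le k\le\ell$. Let $p_j=q_{j-1}$ if $\epsilon_j=1$ and $p_j=q_j$ if $\epsilon_j=-1$. Then $w_j=p_j^{-1}wp_j$ is a cyclic permutation of $w$. We number the letters so that $J=\{j;\,i(j)=1\}$ is nonempty. When a representation of $F$ has been fixed, we often omit it from the notation.

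**1.2.** Let $\phi:F\to G$ be a homomorphism and let $\xi\in\mathfrak g^d$. Define $\phi_t:F\to G$ by $\phi_t(x_i)=\exp(t\xi_i)\phi(x_i)$. By the product rule (compare [F]), the derivative of $\phi_t(w)\phi(w)^{-1}$ at $t=0$ is

(a) $\displaystyle\Xi=\sum_{j=1}^\ell\epsilon_j\operatorname{Ad}\phi(p_j)\,\xi_{i(j)}$.

We deduce the following criterion.

(b) *Let $D_i$ be the component containing $\phi(x_i)$. Assume that $z=0$ is the only element of $\mathfrak g$ such that*
$$\operatorname{Ad}\phi(w)z=z,\qquad\sum_{j\in J}\epsilon_j\operatorname{Ad}\phi(p_j)^{-1}z=0.$$
*Then $w$ is dominant on $D_1\times\dots\times D_d$.*

Indeed, let $z$ be orthogonal, for the Killing form, to all the vectors $\Xi$. Varying $\xi_1$ gives the second equation. Simultaneous conjugation of the $\phi(x_i)$ shows that the vectors $\Xi$ include $(1-\operatorname{Ad}\phi(w))\mathfrak g$, and this gives the first equation. So $z=0$, and the differential of the word map is surjective at $\phi$.

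**1.3.** We check the following.

(a) *If $j\ne k$ are in $J$, then $w_j$ and $w_k$ do not commute.*

Assume that they commute. Neither is a proper power, and $w$ is not conjugate to $w^{-1}$, so $w_j=w_k$. As $w$ is not a proper power, the lengths of $p_j$ and $p_k$ are then congruent modulo $\ell$. This is impossible if $\epsilon_j=\epsilon_k$. If $\epsilon_j=1$ and $\epsilon_k=-1$, it gives $j\equiv k+1$. Then $x_1^{-1}x_1$ occurs in the cyclic word $w$, which is again impossible.

**1.4.** A homomorphism $\rho:F\to SL_2$ is called *good* if $\rho(w)$ has two distinct eigenvalues and no two of the $\rho(w_j)$, $j\in J$, have a common eigenvector.

(a) *Let $\lambda$ be transcendental, or a root of unity of order $r>16\ell^4$. There exists a good $\rho$ such that $\rho(w)$ has eigenvalues $\lambda^{\pm1}$.*

Choose nonzero nilpotent matrices $n_1,\dots,n_d\in M_2(\mathbf Q)$ with distinct kernels, and map $F$ to $SL_2(\mathbf Q[t])$ by $x_i\mapsto1+tn_i$. Let $k\ge2$. If the exponents in $x_{i_1}^{e_1}\cdots x_{i_k}^{e_k}$ are nonzero and cyclically consecutive indices are distinct, the trace of this word has degree exactly $k$. It follows that our map is injective and that $\operatorname{tr}w$ is not constant.

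By 1.3(a), two of the $w_j$ generate a nonsolvable group. So they have no common eigenvector over an algebraic closure of $\mathbf Q(t)$. Recall that two elements of $SL_2$ have a common eigenvector exactly when their commutator has trace $2$. Thus each $\operatorname{tr}[w_j,w_k]-2$ is a nonzero polynomial in $\mathbf Q[t]$ of degree at most $4\ell$.

Choose $t_0\in\mathbf C$ at which $\operatorname{tr}w$ takes the value $\lambda+\lambda^{-1}$. Either $t_0$ is transcendental, or its degree over $\mathbf Q$ is at least $\varphi(r)/2\ge\sqrt r/2>4\ell$. So $t_0$ is not a zero of these polynomials, and specializing $t$ to $t_0$ gives (a).

**1.5.** The hypothesis on $w$ cannot be dropped.

(a) *Let $w=u^e$ with $u\ne1$ and $e\ge2$, and let $H\ne1$ be connected and semisimple. There is a finite group $Q$ such that $w$ is not dominant on $H^Q\rtimes Q$.*

Let $p$ be a prime dividing $e$. Let $Q$ be a finite $p$-group quotient of $F$ in which the image $\bar u$ of $u$ has order $o>1$. Let $D_i$ be the component lying over the image of $x_i$.

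If $g$ lies over $\bar u$, then $g^o\in H^Q$ commutes with $g$, so its coordinates at $1$ and $\bar u$ are conjugate in $H$. Hence, for every value $g'$ of $w$ on $\prod D_i$, the coordinates of $g'^o$ at $1$ and $\bar u$ have the same trace on $\operatorname{Lie}H$.

This closed condition does not hold on the whole component over $\bar u^e$. To see this, take $g'=h\bar u^e$, where $h\in H^Q$ is supported at $1$. Since $\bar u\notin\langle\bar u^e\rangle$, the coordinate of $g'^o$ at $\bar u$ is trivial, while its coordinate at $1$ is a positive power of an arbitrary element of $H$.

## 2. Binary forms

Let $S_m$ be the $SL_2$-module of binary forms of degree $m$. The first lemma is proved by the Wronskian method familiar from [BM].

**Lemma 2.1.** *Let $X_j,Y_j$ $(j\in J)$ be pairwise nonproportional linear forms. For each $j\in J$, suppose given at most $c$ linearly independent elements of $S_m$, each of which is the product of a monomial in $X_j,Y_j$ and a form of degree at most $E$. If*
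$$m>(c\ell+2)E+c^2\ell^3,$$
*then all these elements together are linearly independent.*

Otherwise let $f_1,\dots,f_s$ be a minimal dependent subfamily. We have $s\le c\ell$, and at least two indices $j$ are involved. We regard the $f_a$ as polynomials in an affine coordinate for which the set $B$ of zeros of the $X_j,Y_j$ does not contain $\infty$.

The Wronskian $\Omega$ of any $s-1$ of the $f_a$ is nonzero and has degree at most $(s-1)m$. Up to a scalar, it does not depend on which $f_a$ is omitted. Hence for $b\in B$,
$$\operatorname{ord}_b\Omega\ \ge\ \sum_a\operatorname{ord}_bf_a-\min_a\operatorname{ord}_bf_a-s^2/2 .$$
Each $f_a$ has at least $m-E$ zeros in $B$, counted with multiplicity. A form with index $j$ has at most $E$ zeros away from those of $X_jY_j$. Using two forms with different indices, we obtain $\sum_{b\in B}\min_a\operatorname{ord}_bf_a\le2E$.

Since $|B|\le2\ell$, summing over $B$ gives
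$$(s-1)m\ge s(m-E)-2E-\ell s^2 .$$
Thus $m\le(s+2)E+\ell s^2$, contrary to our assumption.

**2.2.** Let $\rho:F\to SL_2$ be good. Let $X,Y\in S_1$ be eigenvectors of $w$ with eigenvalues $\lambda,\lambda^{-1}$. The forms $X_j=p_j^{-1}X$ and $Y_j=p_j^{-1}Y$ $(j\in J)$ are pairwise nonproportional.

The monomial $X^aY^b$ is said to have *weight* $a-b$. The element $w$ multiplies a monomial of weight $k$ by $\lambda^k$. We set $\Delta=\lfloor\ell^3/2\rfloor$.

(a) *Let $z_j\in\operatorname{End}(S_m)$ $(j\in J)$ be diagonal in the basis of monomials in $X,Y$. Assume that $\sum_{j\in J}p_j^{-1}z_jp_j=0$. Then the entry of $z_j$ at the weight $k$ is a polynomial in $k$ of degree at most $\Delta$.*

We have $\operatorname{End}(S_m)\cong\bigoplus_{i=0}^mS_{2i}$. The component of $z_j$ in $S_{2i}$ has weight $0$, so it equals $c_{ji}(XY)^i$ for a scalar $c_{ji}$. Thus $\sum_jc_{ji}(X_jY_j)^i=0$. If $i>\Delta$, then 2.1 with $c=1$, $E=0$ gives $c_{ji}=0$.

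Let $h$ be the operator which multiplies each monomial by its weight. It comes from $\mathfrak{sl}_2$, so $1,h,\dots,h^i$ lie in $S_0\oplus S_2\oplus\dots\oplus S_{2i}$. For $i\le m$ they are linearly independent, hence they span the weight $0$ part of this sum. This gives (a).

## 3. Independent Cartan subalgebras

**Proposition 3.1.** *Let $V$ be a vector space of dimension $n\ge50\ell^4$. Let $H=Sp(V)$ if $n$ is even and $H=SO(V)$ if $n$ is odd. There exists $\rho:F\to H$ such that $\rho(w)$ has $n$ distinct eigenvalues and the centralizers of the $\rho(w_j)$, $j\in J$, in $\mathfrak{sl}(V)$ are linearly independent subspaces.*

The proof occupies 3.2–3.4. By 2.2(a), a single symmetric power leaves only relations which are polynomial in the weight. We remove these by adding a second symmetric power, whose eigenvalues occur at both ends of the first, and then deforming the direct sum. Symmetric powers on which a word takes a value of finite order were used for a different purpose in [HLS].

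**3.2.** We define $m,m',N,\zeta$ as follows.

| | $m'$ | $m$ | $N$ | $\zeta$ |
|---|---|---|---|---|
| $n$ even | $4\Delta+3$ | $n-m'-2$ | $m+1$ | $-1$ |
| $n$ odd | $4\Delta+2$ | $n-m'-3$ | $m+2$ | $\sqrt{-1}$ |

In both cases $N$ is even, $m\equiv m'\pmod2$, $\ell^3<m'\le2\ell^3+3$ and $m\ge48\ell^4$.

Let $\lambda$ be a root of unity of order $2N$ and let $\lambda'=\zeta\lambda$. Since $\lambda'^4=\lambda^4$, the order of $\lambda'$ is at least $N/2>16\ell^4$. By 1.4(a) there are good homomorphisms $F\to SL_2$ for which $w$ has eigenvalues $\lambda^{\pm1}$ and $\lambda'^{\pm1}$ respectively. Let $F$ act on $S=S_m$ through the first and on $S'=S_{m'}$ through the second.

Let $U=S'$ if $n$ is even, and $U=S'\oplus\mathbf C$ (with trivial action on $\mathbf C$) if $n$ is odd. Using the invariant bilinear forms on the summands, we identify $V$ with the orthogonal sum $S\oplus U$. This gives $\rho_0:F\to H$.

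The eigenvalues of $w$ on $S$ are distinct, because $m<N$. We compare them with the eigenvalues on $S'$. Let $I$ be the set of weights $k$ of $S'$ with $\zeta^k=-1$. It consists of all weights if $n$ is even, and of the weights $k\equiv2\pmod4$ if $n$ is odd. In either case $I$ has more than $\Delta$ positive elements and more than $\Delta$ negative elements. Since $\lambda^N=-1$, we have $\lambda'^k=\lambda^{\tilde k}$ for each weight $k$ of $S'$, where

(a) $\tilde k=k-N$ if $k\in I$, $k>0$; $\quad\tilde k=k+N$ if $k\in I$, $k<0$; $\quad\tilde k=k$ if $k\notin I$.

The $\tilde k$ are distinct weights of $S$. So every eigenspace $V_a$ of $\rho_0(w)$ meets $S$ in a line. It has dimension $1$ or $2$, except that $\dim V_1=3$ when $n$ is odd.

With $X,Y$ as in 2.2 for the first homomorphism, the monomials of weight $\tilde k$ lie in
$$S^\flat=X^{m-m'}S_{m'}\ \oplus\ (XY)^{(m-m')/2}S_{m'}\ \oplus\ Y^{m-m'}S_{m'}\ \subset\ S .$$

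(b) *The subspaces $p_j^{-1}S^\flat$ $(j\in J)$ are linearly independent.*

To see this, split each term of a linear relation into its three components and apply 2.1 with $c=3$, $E=m'$. This is allowed, since $(3\ell+2)(2\ell^3+3)+9\ell^3\le14\ell^4<m$.

**3.3.** We deform $\rho_0$ to $\rho_t$ as in 1.2, with $\xi_i=0$ for $i\ne1$. Let $\Xi$ be as in 1.2(a), and let $\Xi_a\in\operatorname{End}(V_a)$ be its diagonal blocks for the decomposition $V=\bigoplus_aV_a$. We choose a basis of each $V_a$ by taking vectors from $S$, $S'$, $\mathbf C$, in this order.

(a) *We can choose $\xi_1\in\operatorname{Lie}H$ so that each $\Xi_a$ has distinct eigenvalues and is tridiagonal, with nonzero entries directly above and below the diagonal.*

The element $\xi_1$ is determined by the form $(\xi_1v,v')$ on $V$. This form can be any symmetric form if $n$ is even and any alternating form if $n$ is odd. We let it pair $S$ with $S'$ by a bilinear form $\beta$. If $n$ is odd, we also let it pair $S'$ with $\mathbf C$ by a linear form $\beta'$ on $S'$. All blocks other than these and their transposes are taken to be zero. Then each $\Xi_a$ is tridiagonal with zero diagonal.

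Up to a nonzero factor, an entry of $\Xi_a$ connecting $S$ and $S'$ is
$$\sum_{j\in J}\epsilon_j\,\beta(p_j^{-1}v,\,p_j^{-1}v'),$$
where $v\in S^\flat$ and $v'\in S'$ are nonzero. By 3.2(b) this is a nonzero linear function of $\beta$. So all these entries are nonzero for general $\beta$.

An entry connecting $S'$ and $\mathbf C$ is, up to a nonzero factor, $\sum_{j\in J}\epsilon_j\beta'(p_j^{-1}v')$, where $v'\in S'$ is the monomial of weight $0$. The vectors $p_j^{-1}v'$ are independent by 2.1, as $m'>\ell^3$. So this entry is nonzero for general $\beta'$.

The blocks of size $2$ now have distinct eigenvalues. The block of size $3$ is skew in an orthonormal basis, with entries $b,b'\ne0$ above the diagonal, and its eigenvalues are $0,\pm\sqrt{-b^2-b'^2}$. These are distinct after rescaling $\beta'$. Thus (a) holds.

**3.4.** We have $\rho_t(w)=(1+t\Xi+O(t^2))\rho_0(w)$, and $\rho_0(w)$ is semisimple. By first order perturbation theory [K, II.2.3], for small $t\ne0$ the element $\rho_t(w)$ has distinct eigenvalues, and its spectral projections converge to those of the $\Xi_a$ as $t\to0$. Its centralizer in $\mathfrak{sl}(V)$ therefore converges to
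$$Z=\{z\in\mathfrak{sl}(V);\ zV_a\subset V_a\text{ and }z|_{V_a}\text{ commutes with }\Xi_a\text{ for all }a\}.$$
Linear independence of subspaces of fixed dimensions is an open condition. So it suffices to prove the following statement, in which $F$ acts through $\rho_0$.

(a) *If $z_j\in Z$ $(j\in J)$ and $\sum_{j\in J}p_j^{-1}z_jp_j=0$, then all $z_j$ are $0$.*

Consider first the components in $\operatorname{Hom}(U,S)$. The component of the $j$-th term has image in $p_j^{-1}S^\flat$. By 3.2(b), each of these components vanishes.

Hence the first row of the matrix of $z_j|_{V_a}$ has the form $(c,0,\dots,0)$. The first coordinate function on $V_a$ is a cyclic vector for the transpose of $\Xi_a$, by 3.3(a). As $z_j|_{V_a}$ commutes with $\Xi_a$, it must be the scalar $c$. Thus $z_j$ is scalar on every $V_a$.

Next we apply 2.2(a) to $S$ and to $S'$. There are polynomials $P_j,P'_j$ of degree at most $\Delta$ such that $z_j$ acts in weight $k$ by $P_j(k)$ on $S$ and by $P_j'(k)$ on $S'$. Since $z_j$ is scalar on each $V_a$, we have $P_j'(k)=P_j(\tilde k)$ for all weights $k$ of $S'$.

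By 3.2(a), each of the equations
$$P'_j(k)=P_j(k-N),\qquad P_j'(k)=P_j(k+N)$$
holds for more than $\Delta$ values of $k$, hence identically. So $P_j$ is periodic, and therefore constant. Every $V_a$ meets $S$, so $z_j$ is scalar on $V$. Having trace $0$, it is $0$. This completes the proof of (a) and of 3.1.

## 4. Groups of large rank

**Theorem 4.1.** *Let $w$ be a word of length $\ell$ which is not a proper power. If every simple factor of $G^0$ has rank at least $50\ell^4$, then $w$ is dominant on $G$.*

Each simple ideal $\mathfrak h$ of $\mathfrak g$ is one of $\mathfrak{sl}(V)$, $\operatorname{Lie}H$, or (with $\dim V$ odd) $\mathfrak{so}(V\oplus\mathbf C)$, where $V,H$ are as in 3.1. In each case $H$ acts on $\mathfrak h$ by inner automorphisms.

Moreover, the group of inner automorphisms has a complement in $\operatorname{Aut}\mathfrak h$, of order at most $2$, which commutes with $H$. In the first case it is generated by minus the adjoint with respect to the form on $V$. In the second case it is trivial. In the third case it is generated by the reflection with fixed space $V$.

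Combining these complements with the permutations of isomorphic simple ideals, we obtain a finite group $\Gamma$ such that $\operatorname{Aut}\mathfrak g=\operatorname{Ad}(G^0)\rtimes\Gamma$. For each isomorphism type of $\mathfrak h$, the group $H$, acting diagonally on the ideals of that type, commutes with $\Gamma$.

For each type we choose $\rho:F\to H$ such that:

(i) $\rho(w)^{|\Gamma|}$ has distinct eigenvalues on $V$;

(ii) the centralizers of the $\rho(w_j)$, $j\in J$, in $\mathfrak{sl}(V)$ are linearly independent;

(iii) if $\dim V$ is odd, the fixed lines of the $\rho(w_j)$, $j\in J$, in $V$ are linearly independent.

Each condition is Zariski open in the irreducible variety of those $\rho$ for which $\rho(w)$ has distinct eigenvalues. Condition (ii) can be satisfied by 3.1. Conditions (i) and (iii) hold for $V=S_{n-1}$, where $n=\dim V$ and $F$ acts through a good homomorphism with $\lambda$ transcendental; for (iii) we use 2.1. So all three can be satisfied together.

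These choices define $\rho:F\to\operatorname{Ad}(G^0)$, commuting with $\Gamma$. Note that $\mathfrak{so}(V\oplus\mathbf C)=\mathfrak{so}(V)\oplus V$ as an $H$-module. By (i), $\rho(w)$ and $\rho(w)^{|\Gamma|}$ have the same fixed space $\mathfrak t$ in $\mathfrak g$, and $\mathfrak t$ is $\Gamma$-stable. By (ii) and (iii),

(a) *the subspaces $\rho(p_j)^{-1}\mathfrak t$ $(j\in J)$ are linearly independent.*

Now let $D_1,\dots,D_d$ be components of $G$. Define $\theta:F\to\Gamma$ by $\operatorname{Ad}(D_i)=\operatorname{Ad}(G^0)\theta(x_i)$. Choose $\phi(x_i)\in D_i$ with $\operatorname{Ad}\phi(x_i)=\rho(x_i)\theta(x_i)$. Then $\operatorname{Ad}\phi(v)=\rho(v)\theta(v)$ for all $v\in F$.

Let $z$ satisfy the two equations in 1.2(b). The first shows that $z$ is fixed by $\rho(w)^{|\Gamma|}$, so $z\in\mathfrak t$. The $j$-th term of the second is
$$\epsilon_j\,\rho(p_j)^{-1}\theta(p_j)^{-1}z\in\rho(p_j)^{-1}\mathfrak t.$$
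By (a), each term is zero, so $z=0$. The theorem now follows from 1.2(b).

**4.2.** We note two consequences. First, 4.1 determines the closure of the image of every word on these groups. If $w$ maps $\prod D_i$ into $D$, then the image of $w^e$ has the same closure as $\{g^e;\,g\in D\}$.

Second, suppose that $G^0$ is only reductive, with simple factors as in 4.1. Then $w$ is dominant on $G$ if and only if it is dominant on $G/[G^0,G^0]$. Indeed, the map 1.2(a) is the direct sum of the corresponding maps for $[\mathfrak g,\mathfrak g]$ and for the centre of $\mathfrak g$. The first is surjective at a general point, by the proof of 4.1. The second depends only on the components $D_i$.

## 5. Orthogonal groups

**Theorem 5.1.** *If $n\ge8$, every word which is not a proper power is dominant on $O_{2n}$.*

A product of components of $O_{2n}$ is the variety of all $\phi:F\to O_{2n}$ with a given determinant $\theta:F\to\{\pm1\}$. We fix $\theta$ and first reduce the theorem to the following statement.

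(a) *If $\theta(w)=1$, then $F$ has an orthogonal representation of dimension $10$ or $12$, with determinant $\theta$, in which $w$ does not have the eigenvalue $1$.*

Let $Y$ be the closure of the set of values $\phi(w)$. It is irreducible and stable under conjugation. Take $\phi=\phi'\oplus\theta$ with $\phi':F\to SO_{2n-1}$. Borel's theorem shows that $Y$ contains $SO_{2n-1}\times\{\theta(w)\}$.

Assume that $\theta(w)=-1$. A general element of determinant $-1$ has $-1$ as a simple eigenvalue, so it is conjugate into $SO_{2n-1}\times\{-1\}$. Thus $Y$ is the whole component.

Assume that $\theta(w)=1$. We argue as in [Bo]. A maximal torus of $SO_{2n-1}$ has dimension $n-1$ and contains regular elements of $SO_{2n}$. So the closure of the union of its conjugates is a hypersurface contained in $Y$, all of whose elements have the eigenvalue $1$. It therefore suffices to find one value of $w$ without this eigenvalue. To the representation in (a) we add a general homomorphism to $SO_{2n-10}$ or $SO_{2n-12}$. These groups are semisimple, so by Borel's theorem $w$ does not have the eigenvalue $1$ on the second summand either.

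It remains to prove (a). For the rest of this section $\theta(w)=1$.

**5.2.** For $\chi\in(\mathbf C^*)^d$ we set $\chi[q_k]=\chi_{i(1)}\chi_{i(2)}\cdots\chi_{i(k)}$; here the exponents $\epsilon_j$ are ignored. Let
$$\mathcal X=\{\chi\in(\mathbf C^*)^d;\ \chi[w]=1\}.$$
We regard $\theta$ as the point $(\theta(x_i))_i$ of $\mathcal X$, so that $\theta[q_k]=\theta(q_k)$. For a letter $y=x_i^{\pm1}$ let
$$f_y(\chi)=\sum_{j;\,y_j=y}\chi[p_j].$$
Let $\Sigma$ be the open set of all $\chi\in\mathcal X$ at which some $f_y$ is nonzero. It contains $1$.

(a) *There exist $\alpha_0,\alpha_1,\alpha_2\in\Sigma$ with $\alpha_0\alpha_1\alpha_2=\theta$.*

The argument is of the kind used for higher correlations on cyclic groups in [GM]. Write $\chi[w]=\gamma(\chi)^e$, where $\gamma$ is an indivisible character of $(\mathbf C^*)^d$. The components of $\mathcal X$ are the fibres of $\gamma$ over the $e$-th roots of unity, and $\Sigma$ is dense in each component which it meets. So it suffices to write $\gamma(\theta)$ as a product of three elements of $\gamma(\Sigma)$; we can then choose $\alpha_0,\alpha_1$ general in their components. If $\gamma(\theta)=1$ we use $1\cdot1\cdot1$. Assume that $\gamma(\theta)=-1$, so that $e$ is even.

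Suppose that all elements of $\gamma(\Sigma)$ have odd order. Then $\gamma^{e/2}f_y=f_y$ on $\mathcal X$ for every $y$. We evaluate this at the points $(\eta,\dots,\eta)$ with $\eta^\ell=1$. It follows that each set $\{j;\,y_j=y\}\subset\mathbf Z/\ell$ is invariant under translation by $\ell/2$. Then $w$ is a square, which is excluded.

So $\gamma(\Sigma)$ contains an element of even order $r$. Since $\Sigma$ is stable under $\operatorname{Aut}\mathbf C$, the set $\gamma(\Sigma)$ contains all roots of unity of order $r$. If $4\mid r$ and $\eta$ has order $r$, we use $-1=\eta\cdot(-\eta^{-1})\cdot1$. If $r/2$ is odd and $\eta$ has order $r/2$, we use $-1=(-\eta)(-\eta)(-\eta^{-2})$. Thus (a) holds.

**5.3.** Let $A=\mathbf C^2$. For each $i$ choose a basis $a_i^+,a_i^-$ of determinant $1$, in such a way that the $2d$ lines $\mathbf Ca_i^\pm$ are distinct. Let $l_i^+,l_i^-$ be the dual basis. For $y=x_i^{\pm1}$ we write $a_y=a_i^\pm$, and we let $\pi_y$ be the projection onto $\mathbf Ca_y$ along $\mathbf Ca_{y^{-1}}$.

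For large $T$ and $s\in(\mathbf C^*)^d$ define $\rho_{T,s}:F\to SL(A)$ by
$$\rho_{T,s}(x_i)a_i^\pm=(Ts_i)^{\pm1}a_i^\pm.$$
Then $T^{-1}\rho_{T,s}(y_j)$ is holomorphic in $(T^{-1},s)$, with value $s_{i(j)}\pi_{y_j}$ at $T=\infty$.

Since $w$ is cyclically reduced, $\pi_{y_1}\cdots\pi_{y_\ell}$ has rank one and nonzero trace $c$. The corresponding product for $w^{-1}$ also has rank one and nonzero trace. Hence $\rho_{T,s}(w)$ has eigenvalues $\lambda(T,s)^{\pm1}$, where $T^{-\ell}\lambda(T,s)$ is holomorphic near $T=\infty$ and equals $c\,s[w]$ there. We choose corresponding eigenvectors $v^+,v^-$ with $\det(v^+,v^-)=1$, depending holomorphically on $(T^{-1},s)$. We normalize them so that their values at $T=\infty$, which are multiples of $a_{y_1}$ and $a_{y_\ell^{-1}}$, do not depend on $s$.

We have
$$q_k^{-1}v^+=\lambda^{-1}y_{k+1}\cdots y_\ell\,v^+,\qquad q_k^{-1}v^-=y_k^{-1}\cdots y_1^{-1}v^-.$$
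Hence, as $T\to\infty$, locally uniformly in $s$,

(a) $T^ks[q_k]\,q_k^{-1}v^+\to b_k^+,\qquad T^{-k}s[q_k]^{-1}q_k^{-1}v^-\to b_k^-$.

Here $b_k^+\in\mathbf Ca_{y_{k+1}}$ and $b_k^-\in\mathbf Ca_{y_k^{-1}}$, with indices of letters read modulo $\ell$. These vectors do not depend on $s$, and $\det(b_k^+,b_k^-)=1$.

Now fix $\chi\in\mathcal X$. By the implicit function theorem there is $s(T)$, tending to $\chi$, such that $\lambda(T,s(T))=\lambda(T,1)$. Let $M_\chi$ be $A\otimes A$ with the action $\rho_{T,1}\otimes\rho_{T,s(T)}$. It is an orthogonal representation of determinant $1$. Write $v^\pm$ and $v'^\pm$ for the eigenvectors in the two factors. The element $w$ is semisimple on $M_\chi$, and its fixed space has the basis
$$e^+=v^+\otimes v'^-,\qquad e^-=v^-\otimes v'^+ .$$
Let $\psi_i^\pm=l_i^\pm\otimes l_i^\mp$, a linear form on $A\otimes A$.

(b) *Let $\delta,\eta\in\{\pm1\}$. As $T\to\infty$, $\psi_{i(j)}^\delta(p_j^{-1}e^\eta)$ tends to $\epsilon_j\chi[p_j]^\eta$ if $\delta=\epsilon_j\eta$, and to $0$ otherwise.*

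Let $i=i(j)$ and $p_j=q_k$. By (a), $p_j^{-1}e^\eta$ tends to $\chi[p_j]^\eta\,b_k^\eta\otimes b_k^{-\eta}$. If $\epsilon_j=1$, then $b_k^+\in\mathbf Ca_i^+$, so $l_i^-(b_k^+)=0$ and $l_i^+(b_k^+)l_i^-(b_k^-)=1$. If $\epsilon_j=-1$, then $b_k^-\in\mathbf Ca_i^+$, so $l_i^-(b_k^-)=0$ and $l_i^-(b_k^+)l_i^+(b_k^-)=-1$. In both cases (b) follows.

**5.4.** We now prove 5.1(a). Choose $\alpha_0,\alpha_1,\alpha_2$ as in 5.2(a). For $a=0,1,2$ choose a letter $u_a=x_{i_a}^{\delta_a}$ with $f_{u_a}(\alpha_a)\ne0$. Let $\chi_1=\theta\alpha_0$ and $\chi_2=\alpha_2^{-1}$, so that $\chi_1^{-1}\chi_2=\alpha_1$.

For $\kappa\in\{0,1\}$ we form an orthogonal sum $V=V_0\oplus V_1\oplus V_2\oplus V_3$ of representations of $F$ as follows.

- $V_0=\mathbf C$, with $F$ acting by $\theta$. We set $e_0=1$.
- $V_1=M_{\chi_1}$ and $V_2=M_{\chi_2}$, with $w$-fixed vectors $e_1^\pm$ and $e_2^\pm$ as in 5.3.
- If $\kappa=0$, $V_3=\mathbf C$ with trivial action. We set $e_3=1$ and $\psi=\mathrm{id}$.
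- If $\kappa=1$, $V_3$ is the space of symmetric tensors in $\rho_{T,1}\otimes\rho_{T,1}$. We set $e_3=v^+\otimes v^-+v^-\otimes v^+$ and $\psi=\psi_{i_2}^+$.

In both cases $\psi(p_j^{-1}e_3)\to\epsilon_j^\kappa$ when $i(j)=i_2$.

The representation $\phi$ of $F$ on $V$ has dimension $10+2\kappa$ and determinant $\theta$. For large $T$ the element $\phi(w)$ is semisimple, and its fixed space $E$ has the basis $e_0,e_1^\pm,e_2^\pm,e_3$.

We deform $\phi$ to $\phi_t$ as in 1.2, with $\xi_i\in\mathfrak{so}(V)$. Writing matrices in block form for $V=E\oplus E^\perp$, we find that
$$\det(\phi_t(w)-1)=t^6\det(\Xi_E)\,\det\big((\phi(w)-1)|_{E^\perp}\big)+O(t^7),$$
where $\Xi_E$ is the block of $\Xi$ on $E$. So it is enough to make the alternating form
$$\omega(e,e')=(\Xi e,e')=\sum_j\epsilon_j\,(\xi_{i(j)}p_j^{-1}e,\ p_j^{-1}e')$$
nondegenerate on $E$.

The alternating forms $(\xi_i\,\cdot\,,\cdot)$ on $V$ can be prescribed freely. We take all their blocks to be zero, except for the following three and their transposes:

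- for $i=i_0$, the block on $V_0\times V_1$ is $\mathrm{id}\otimes\psi_{i_0}^{\delta_0}$;
- for $i=i_1$, the block on $V_1\times V_2$ is $\psi_{i_1}^{-\delta_1}\otimes\psi_{i_1}^{\delta_1}$;
- for $i=i_2$, the block on $V_2\times V_3$ is $\psi_{i_2}^{-\delta_2}\otimes\psi$.

Then $\omega$ pairs $V_a$ only with $V_{a\pm1}$. By 5.3(b), for $\eta=\pm1$ and $T\to\infty$,
$$\begin{aligned}
\omega(e_0,e_1^\eta)&\to f_{u_0^\eta}(\alpha_0^\eta),&\qquad
\omega(e_1^{-\eta},e_2^{\eta})&\to\delta_1\eta\,f_{u_1^\eta}(\alpha_1^\eta),\\
\omega(e_2^{-\eta},e_3)&\to(\delta_2\eta)^\kappa f_{u_2^\eta}(\alpha_2^\eta),&\qquad
\omega(e_1^{\eta},e_2^{\eta})&\to0 .
\end{aligned}$$
Only two terms of the Pfaffian of $\omega$ can survive in the limit. They come from the matchings $(e_0,e_1^\eta)(e_1^{-\eta},e_2^\eta)(e_2^{-\eta},e_3)$, which have the same sign. Hence the Pfaffian tends to
$$\pm\big(C_{1}-(-1)^\kappa C_{-1}\big),\qquad\text{where }C_\eta=\prod_{a=0}^2f_{u_a^\eta}(\alpha_a^\eta).$$
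By our choices $C_1\ne0$. So the limit is nonzero for at least one value of $\kappa$. For this $\kappa$ and large $T$, the form $\omega$ is nondegenerate. This establishes 5.1(a), and with it Theorem 5.1.

## 6. Complements

The next result needs no condition on the rank. Its hypothesis is of the kind appearing in Brown's theorem on one-relator groups [Bw]. Triangular representations were used in [BZ] to produce unipotent values of words.

**Proposition 6.1.** *Assume that there is a homomorphism $\nu:F\to\mathbf Z$ such that $\nu(w)=0$ and the maximum of $\nu(p_j)$, $j\in J$, is attained exactly once. Then $w$ is dominant on every $G$ with $G^0$ semisimple.*

This applies, for example, to $[x_1,x_2]$ and to $x_1^ax_2^b$ with $ab\ne0$.

Fix a pinning of $\mathfrak g$ and let $\Gamma$ be the finite group of automorphisms preserving it. Let $e$ be the sum of the simple root vectors. Let $\mathfrak g=\bigoplus_r\mathfrak g_r$ be the grading by height, and for $\tau\in\mathbf C^*$ let $h(\tau)$ be the inner automorphism acting by $\tau^r$ on $\mathfrak g_r$. Define $\rho:F\to\operatorname{Ad}(G^0)$ by
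$$\rho(x_1)=\exp(\operatorname{ad}e)\,h(\tau^{\nu(x_1)}),\qquad\rho(x_i)=h(\tau^{\nu(x_i)})\quad(i\ne1).$$
It commutes with $\Gamma$. Given components $D_i$, we define $\theta$ and $\phi$ as in the proof of 4.1.

We have $\rho(w)=\exp(c\operatorname{ad}e)$ with $c=\sum_{j\in J}\epsilon_j\tau^{\nu(p_j)}$. By hypothesis $c$ is a nonzero Laurent polynomial in $\tau$. For $r\ge1$ the operator
$$L_r=\sum_{j\in J}\epsilon_j\tau^{-r\nu(p_j)}\theta(p_j)^{-1}\in\operatorname{End}(\mathfrak g_r)$$
has an invertible lowest coefficient in $\tau$. So we can choose $\tau$ such that $c\ne0$ and all $L_r$ with $r\geq 1$ are invertible.

Suppose that $z\ne0$ satisfies the equations in 1.2(b). By the first, $z$ is fixed by $\rho(w)^{|\Gamma|}$, so $[e,z]=0$. As $e$ is regular nilpotent, $z\in\bigoplus_{r\ge1}\mathfrak g_r$. Let $z_r$ be the lowest nonzero component of $z$. The second equation gives $L_rz_r=0$, a contradiction. The proposition now follows from 1.2(b).

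**Corollary 6.2.** *Let $K$ be a compact Lie group. Assume that $w$ and the complexification of $K$ satisfy the hypotheses of 4.1, 5.1 or 6.1. Then the image under $w$ of Haar measure on $K^d$ is absolutely continuous with respect to Haar measure on $K$.*

Each component of $K^d$ is Zariski dense in the corresponding component of the complexification. By dominance, the word map is a submersion at some point of it. The critical points then form a proper real analytic subset, which has measure zero. Away from this subset, the inverse image of a null set is a null set.

**Corollary 6.3.** *Let $n\ge8$. Almost every $d$-tuple in the compact group $O(2n)$, with any prescribed determinants, freely generates a free group. An element $\ne1$ of this group has a fixed point on $S^{2n-1}$ if and only if it is a power of an element of the group of determinant $-1$.*

Every element $\ne1$ of $F$ is a power of a word $u$ which is not a proper power. We apply 6.2 to each of the countably many such $u$. For almost every tuple, the value of each $u$ has infinite order, and if its determinant is $1$ then none of its eigenvalues is a root of unity. On the other hand, every element of $O(2n)$ of determinant $-1$ has the eigenvalue $1$. This gives the corollary. When all the determinants are $1$, the existence of such free groups is the theorem of [DS].
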